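\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{\mathcal{CD}}
\newcommand{\Car}{\mathfrak{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[A logarithmic proof of the $A_\infty$ property]{A logarithmic proof of the $A_\infty$ property for elliptic equations with singular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rios proved that, for nondivergence form operators with drift in a Lipschitz domain, the $A_\infty$ property of harmonic measure survives Carleson perturbations of the coefficients. He deduced that it holds, in divergence and in nondivergence form, when the oscillation of the coefficients satisfies a Carleson condition. We give short proofs of both theorems by estimating the logarithm of a positive solution. The perturbation theorem comes from the maximum principle and one local inequality. No Green functions, square functions, saw-tooth domains or earlier $A_\infty$ theorems are used.
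\end{abstract}
\maketitle

\section{Introduction and Background}

Let $\Omega\subset\R^{n+1}$, $n\ge1$, be a bounded Lipschitz domain with surface measure $\sigma$, and let $\delta(X)=\dist(X,\partial\Omega)$. We consider the operators
\[
L=\dv A\nabla+b\cdot\nabla\qquad\text{and}\qquad L=A\cdot\nabla^2+b\cdot\nabla,
\]
where $A$ is symmetric and measurable, $\lambda I\le A\le\Lambda I$, and $b$ is measurable and locally bounded in $\Omega$. Solutions are weak solutions in $W^{1,2}_{\rm loc}$ in the first case, and strong solutions in $W^{2,n+1}_{\rm loc}$ in the second. When boundary values are mentioned, they are taken continuously.

For $Q\in\partial\Omega$ put $\Delta_r(Q)=B(Q,r)\cap\partial\Omega$ and $T_r(Q)=B(Q,r)\cap\Omega$. If $\Delta=\Delta_r(Q)$, then $K\Delta=\Delta_{Kr}(Q)$ and $T(\Delta)=T_r(Q)$. For $X\in\Omega$ we choose a nearest boundary point $\hat X$ and write $\Delta_X=\Delta_{\delta(X)}(\hat X)$. Suprema and oscillations of coefficients are essential ones.

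\begin{definition}
The operator $L$ has property $\CD$ if every $g\in C(\partial\Omega)$ is the boundary value of a solution $u\in C(\overline\Omega)$. The maximum principle then gives $u(X)=\int g\,d\omega^X$ for a probability measure $\omega^X$. We fix $X_0\in\Omega$ and call $\omega=\omega^{X_0}$ the harmonic measure of $L$.
\end{definition}

\begin{definition}
Let $\mu$ be a doubling measure on $\partial\Omega$. We write $\omega\in A_\infty(\mu)$ if there are $\eta,\varepsilon\in(0,1)$ such that $\mu(F)<\eta\mu(\Delta)$ implies $\omega(F)<\varepsilon\omega(\Delta)$, for all surface balls $\Delta$ and Borel sets $F\subset\Delta$. A function $a\ge0$ on $\Omega$ belongs to $\Car(\mu)$ if
\begin{equation}\label{carleson}
\int_{T(\Delta)}a(X)^2\,\frac{\mu(\Delta_X)}{\delta(X)^n}\,\frac{dX}{\delta(X)}\le C\mu(\Delta)\qquad\text{for all }\Delta.
\end{equation}
Thus $a\in\Car(\sigma)$ means that $a^2\delta^{-1}dX$ is a Carleson measure.
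\end{definition}

Let $a^*(X)$ be the supremum of $a$ on $B(X,\delta(X)/2)$. If $a^*\in\Car(\mu)$, then $a$ is bounded. By covering, this condition does not change if $1/2$ is replaced by another number in $(0,1)$, or the balls by Whitney cubes. The same holds for oscillations in place of suprema.

For divergence form operators the basic results are the following two.

\begin{theorem}[\cite{FKP}; with drift, \cite{HL}]\label{FKP}
Let $L_\ell=\dv A_\ell\nabla$, $\ell=0,1$, with $|A_0-A_1|^*\in\Car(\sigma)$ and $\omega_0\in A_\infty(\sigma)$. Then $\omega_1\in A_\infty(\sigma)$. This remains true if a drift with $(\delta|b|)^*\in\Car(\sigma)$ is added to $L_1$.
\end{theorem}

\begin{theorem}[\cite{KP}]\label{KP}
If $L=\dv A\nabla+b\cdot\nabla$ and $(\delta|\nabla A|+\delta|b|)^*\in\Car(\sigma)$, then $\omega\in A_\infty(\sigma)$.
\end{theorem}

Rios carried Theorem \ref{FKP} over to nondivergence form, first without drift \cite{R1} and then with drift \cite{R2}. In \cite{R2} he also replaced the gradient in Theorem \ref{KP} by an oscillation, for both forms. His proofs use Green functions weighted by adjoint solutions, area integrals, nontangential maximal functions and saw-tooth domains. Dindo\v s and Wall \cite{DW} refined this method to preserve $L^p$ solvability under small perturbations.

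In divergence form there are now shorter arguments \cite{CHMT,FP,HMT}. They first prove a Carleson estimate for the gradients of bounded solutions, and then apply the criterion of Kenig, Kirchheim, Pipher and Toro \cite{KKPT}. General singular drifts are treated in \cite{HL,H} by extrapolation of Carleson measures. Our proofs use none of these results.

\section{Statement of the results}

We first name the boundary estimate that replaces boundedness of the drift.

\begin{definition}
The operator $L$ is \emph{nondegenerate} if there is $\gamma\in(0,1)$ such that, for all $Q\in\partial\Omega$ and $r>0$,
\begin{equation}\label{N}
u\ge0,\ Lu=0\text{ in }T_r(Q),\quad u\ge1\text{ on }\Delta_r(Q)
\quad\Longrightarrow\quad u\ge\gamma\text{ in }T_{\gamma r}(Q).
\end{equation}
\end{definition}

It is enough to check \eqref{N} for small $r$. Every operator with bounded drift is nondegenerate, by the boundary weak Harnack inequality \cite[Theorems 8.26 and 9.27]{GT}.

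A standing assumption of \cite[Section 1]{R2} is that nondivergence form coefficients are small in BMO. We need this only for the unperturbed operator, and only locally. Let $\varrho=\varrho(n,\lambda,\Lambda)$ be the constant in (P3) below. We ask that, for some $\kappa>0$,
\begin{equation}\label{bmo}
\text{the mean oscillation of $A_0$ on $B(Y,s)$ is at most $\varrho$ whenever $s\le\kappa\delta(Y)$.}
\end{equation}

\begin{theorem}\label{main1}
Let $L_\ell=A_\ell\cdot\nabla^2+b_\ell\cdot\nabla$, $\ell=0,1$, have property $\CD$, and let $A_0$ satisfy \eqref{bmo}. Assume that $b_0$ is bounded or, more generally, that $\delta|b_0|$ is bounded and $L_0$ is nondegenerate. Let $\mu$ be a doubling measure, and suppose that
\[
\big(|A_0-A_1|+\delta|b_0-b_1|\big)^*\in\Car(\mu),\qquad \omega_0\in A_\infty(\mu).
\]
Then $L_1$ is nondegenerate and $\omega_1\in A_\infty(\mu)$.
\end{theorem}

\begin{theorem}\label{main2}
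Suppose that the function
\[
o(X)=\osc_{B(X,\delta(X)/2)}A+\delta(X)\osc_{B(X,\delta(X)/2)}b
\]
belongs to $\Car(\sigma)$. Then $\dv A\nabla+b\cdot\nabla$ has property $\CD$, and its harmonic measure is in $A_\infty(\sigma)$. The harmonic measure of $A\cdot\nabla^2+b\cdot\nabla$ is also in $A_\infty(\sigma)$, provided that this operator has property $\CD$.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.1 and 2.3 of \cite{R2}, where the drifts are bounded. Theorem \ref{main2} needs no BMO assumption.

Theorem 2.1 of \cite{R2} mentions a general doubling measure, although its proof uses surface measure. For a general measure, we understand the Carleson condition in the scale invariant form \eqref{carleson}, as in \cite{FP}. The factor $\mu(\Delta_X)/\delta^n$ is needed. Indeed, apply the sharpness theorem \cite[Theorem 2.4]{R2} to a function equal to $t/(t+x^2)$ near the origin. It gives a perturbation of the Laplacian in the half-plane for which $A_\infty$ fails, while the condition without this factor holds locally for $d\mu=|x|^{-1/2}dx$.
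\end{remark}

\subsection{The method and its sources}
Suppose that $A_0=A_1=A$ and that $u>0$ solves $L_1u=0$. Then $f=\log u$ satisfies
\[
L_0f=-A\nabla f\cdot\nabla f+(b_0-b_1)\cdot\nabla f\le\frac{|b_0-b_1|^2}{4\lambda}.
\]
So $\log u$ is an $L_0$-supersolution up to an error that is \emph{quadratic} in the perturbation, and the Carleson condition controls exactly such errors. Lemma \ref{local} shows that, in mean value form, this remains true when $A_0\ne A_1$. The maximum principle then gives
\[
\int\log u\,d\omega_0^X\le\log u(X)+C.
\]
This says that the relative entropy of $\omega_0^X$ with respect to $\omega_1^X$ is bounded, and $A_\infty$ follows. For Theorem \ref{main2}, an integration by parts gives the same inequality with normalized surface measure in place of $\omega_0^X$.

Several ideas are borrowed. The use of $\log u$ goes back to Moser \cite{M}, and the quadratic error is familiar from Girsanov's formula and from Kakutani's theorem \cite{K}. Logarithms of extensions of weights underlie the characterization of $A_\infty$ in \cite{FKP}, and a logarithmic modulus of absolute continuity appears in \cite{KKPT}. The test function and the integration by parts in Section \ref{secdiv} are those of \cite{KP}, applied to $\log u$ instead of $u^2$. Lemma \ref{pole} is a known part of the boundary Harnack principle, and our proof adapts the iteration in \cite{BB,DS}. The transfer of a Carleson condition between $A_\infty$ measures, used in Lemma \ref{bounded}, is in \cite{CHMT,FP}; the absorption step there is in the spirit of Khas'minskii's lemma. Smoothing the coefficients to reduce the nondivergence case of Theorem \ref{main2} to Theorem \ref{main1} is Rios's idea. To our knowledge, Lemma \ref{local} and the direct route to $A_\infty$ through Theorems \ref{logA} and \ref{logB} are new.

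\section{Preliminary results}

In this section $L$ is of either form and $\delta|b|\le M$. Throughout, $c$ and $C$ denote positive constants that depend only on $\Omega$, $X_0$ and the constants in the hypotheses. We use four classical facts.

\smallskip
\noindent(P1) The maximum principle holds, and Harnack's inequality holds on $B(X,\delta(X)/2)$ with a uniform constant \cite[Chapters 8 and 9]{GT}. By chaining, nonnegative solutions in $\Omega$ satisfy, for some $\beta>0$,
\begin{equation}\label{chain}
u(Y)\ge c\Big(2+\frac{|X-Y|}{\min\{\delta(X),\delta(Y)\}}\Big)^{-\beta}u(X).
\end{equation}

\noindent(P2) Let $L$ be in nondivergence form in a ball $B_R$, with $R|b|\le M$. If $w\in W^{2,n+1}_{\rm loc}(B_R)\cap C(\overline B_R)$ vanishes on $\partial B_R$, then $\sup|w|\le CR\|Lw\|_{L^{n+1}(B_R)}$ \cite[Theorem 9.1]{GT}.

\smallskip
\noindent(P3) There is $\varrho=\varrho(n,\lambda,\Lambda)>0$ with the following property. Let $L$ be as in (P2), and let $A$ have mean oscillation at most $2\varrho$ on all balls in $B_R$ of radius at most $\kappa R$. Then solutions in $B_R$ satisfy
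\[
R\|\nabla^2u\|_{L^{n+1}(B_{R/2})}+\|\nabla u\|_{L^{n+1}(B_{R/2})}\le C\osc_{B_R}u;
\]
see \cite{CFL} and \cite{Kr}. Hence, under \eqref{bmo}, locally uniform limits of $L_0$-solutions are solutions. Also, the Dirichlet problem for $L_0$ with continuous data is solvable in every smooth domain $D\Subset\Omega$: mollify the coefficients and use exterior ball barriers.

\smallskip
\noindent(P4) If $\omega$ and $\mu$ are doubling and $\omega\in A_\infty(\mu)$, then $d\omega/d\mu$ satisfies a reverse H\"older inequality \cite{CF}. Equivalently, there is an integer $p$ such that, for all $\Delta$ and $S\ge0$,
\[
\frac1{\omega(\Delta)}\int_\Delta S\,d\omega\le C\Big(\frac1{\mu(\Delta)}\int_\Delta S^p\,d\mu\Big)^{1/p}.
\]

We also use a consequence of the interior cone condition. Given $r_0>0$, there is $K$ such that every surface ball $\Delta$ admits a point $X$ with
\begin{equation}\label{cork}
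\delta(X)<r_0,\qquad\Delta_X\subset\Delta,\qquad2\Delta\subset K\Delta_X.
\end{equation}

\begin{lemma}\label{pole}
Let $L$ be nondegenerate and have property $\CD$. Then $\omega^X(\Delta_X)\ge c$ for all $X\in\Omega$. Moreover, for $K\ge1$ and Borel sets $E\subset\partial\Omega$,
\begin{equation}\label{change}
\omega(K\Delta_X)\,\omega^X(E)\le C_K\,\omega(E).
\end{equation}
\end{lemma}

\begin{proof}
For the first claim, take a solution with data between $\one_{\frac12\Delta_X}$ and $\one_{\Delta_X}$. Apply \eqref{N} at $\hat X$, and then Harnack's inequality along the segment from $\hat X$ to $X$.

Now put $Q=\hat X$ and $r=K\delta(X)$. Let $w$ be a solution with data between $\one_{\Delta_r(Q)}$ and $\one_{\Delta_{2r}(Q)}$. Let $u\in C(\overline\Omega)$ be a nonnegative solution with $u(X)=1$. It suffices to show that $w(X_0)\le Cu(X_0)$. By \eqref{chain}, $u\ge c(\delta/r)^\beta$ in $T_{7r}(Q)$. As $r\le K\diam\Omega$, this settles the case $X_0\in T_{7r}(Q)$.

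Put $\theta=1-\gamma$, $d_k=r/k^2$, $s_1=3r$ and $s_{k+1}=s_k+2d_k$, so that $s_k<7r$. We claim that
\[
w\le t_ku+\theta^{k-1}\quad\text{in }\overline\Omega\setminus B(Q,s_k),\qquad\text{where }t_1=0,\quad t_{k+1}=t_k+C\theta^{k-1}k^{2\beta}.
\]
This is clear for $k=1$. Assume it for $k$, and let $Y\in\Omega$ satisfy $|Y-Q|=s_{k+1}$. If $\delta(Y)\ge\gamma d_k$, then $Ck^{2\beta}u(Y)\ge1$, so $w(Y)\le t_{k+1}u(Y)$. Otherwise $T_{d_k}(\hat Y)$ lies outside $B(Q,s_k)$. Applying \eqref{N} there to $1-\theta^{1-k}(w-t_ku)$ gives $w(Y)\le t_ku(Y)+\theta^k$. The claim for $k+1$ follows by the maximum principle. Since $t_k$ is bounded, we conclude that $w\le Cu$ outside $B(Q,7r)$.
\end{proof}

\begin{corollary}\label{rh}
Under the same hypotheses, $\omega$ is doubling. If $\omega\in A_\infty(\mu)$, then for all $X\in\Omega$ and all $S\ge0$ supported in $K\Delta_X$,
\[
\int S\,d\omega^X\le C_K\Big(\frac1{\mu(\Delta_X)}\int S^p\,d\mu\Big)^{1/p}.
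\]
\end{corollary}

\begin{proof}
For doubling, choose $X$ as in \eqref{cork} and take $E=\Delta_X$ in \eqref{change}. The inequality is \eqref{change} combined with (P4).
\end{proof}

The next lemma passes from logarithms to $A_\infty$.

\begin{lemma}\label{criterion}
Let $L$ be nondegenerate and have property $\CD$. Suppose that for each $X$ with $\delta(X)<r_0$ there is a finite measure $\nu^X$ on $\partial\Omega$ such that, with uniform constants,
\begin{enumerate}
\item[(i)] $\int\log(1+u)\,d\nu^X\le C$ for all nonnegative solutions $u\in C(\overline\Omega)$ with $u(X)=1$;
\item[(ii)] $\nu^X(E)\ge c$ whenever $E\subset\Delta_X$ and $\mu(\Delta_X\setminus E)\le\eta\mu(\Delta_X)$.
\end{enumerate}
Then $\omega\in A_\infty(\mu)$.
\end{lemma}

\begin{proof}
Let $E$ be compact, and let $u_k$ be solutions whose data decrease to $\one_E$. Applying (i) to $u_k/u_k(X)$ gives
\[
\nu^X(E)\log\Big(1+\frac1{\omega^X(E)}\Big)\le C.
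\]
By inner regularity, $\omega^X(E)\ge c$ for all Borel sets $E$ as in (ii). Given $\Delta$, choose $X$ as in \eqref{cork}. If $F\subset\Delta$ and $\mu(F)/\mu(\Delta)$ is small enough, then $E=\Delta_X\setminus F$ is such a set. By \eqref{change}, $\omega(\Delta\setminus F)\ge c\,\omega(\Delta)$.
\end{proof}

\section{Proofs of the Theorems}

Each theorem rests on one logarithmic inequality. We state the two inequalities here and prove them in Section \ref{seclog}.

\begin{theorem}\label{logA}
Assume the hypotheses of Theorem \ref{main1}. Let $h,u\in C(\overline\Omega)$, with $u>0$, $L_0h=0$ in $\Omega$, and $h\le\log u$ on $\partial\Omega$. Suppose that $L_1u=0$ in $B(X,\delta(X)/4)$ whenever $h(X)>\log u(X)$. Then $h\le\log u+C$ in $\Omega$.
\end{theorem}

\begin{theorem}\label{logB}
Let $L=\dv A\nabla+b\cdot\nabla$. Suppose that there is a smooth elliptic matrix $\tilde A$ in $\Omega$ such that
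\begin{equation}\label{alpha}
\alpha=|A-\tilde A|+\delta|\nabla\tilde A|+\delta|b|\qquad\text{satisfies}\qquad\alpha^*\in\Car(\sigma).
\end{equation}
Then there are $K$ and $r_0$ with the following property. If $\delta(X)<r_0$ and $u\ge0$ is a solution in $T(K\Delta_X)$ with $u(X)=1$, then
\[
\int_{\Delta_X}\log(1+u)\,d\sigma\le C\sigma(\Delta_X).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main1}]
Note that $\delta|b_1|$ is bounded. We apply Lemma \ref{criterion} to $L_1$ with $\nu^X=\omega_0^X$. For (i), apply Theorem \ref{logA} to $1+u$ and the $L_0$-solution with data $\log(1+u)$. For (ii), we have $\omega_0^X(\Delta_X)\ge c$, while $\omega_0^X(\Delta_X\setminus E)\le C\eta^{1/p}$ by Corollary \ref{rh}. This completes the proof if $b_1$ is bounded.

For unbounded $b_1$ we must also check that $L_1$ is nondegenerate. Fix $Q$ and a small $r$. Let $v$ be an $L_0$-solution with data between $\one_{\Delta_{r/8}(Q)}$ and $\one_{\Delta_{r/4}(Q)}$. Then $1-v\ge2c_1$ on $\Omega\cap\partial B(Q,r/2)$ for some $c_1\in(0,1/2)$. Indeed, where $\delta<\gamma r/8$ this follows from \eqref{N}, and at the other points it then follows from \eqref{chain}. By the maximum principle, the bound persists outside $B(Q,r/2)$. Iterating \eqref{N} at $Q$ gives $1-v\le c_1$ in $T_{cr}(Q)$. Thus $h=v-1+2c_1$ satisfies
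\[
h\le1,\qquad h\le0\text{ outside }B(Q,r/2),\qquad h\ge c_1\text{ in }T_{cr}(Q).
\]
Let $u$ satisfy the hypotheses of \eqref{N} for $L_1$, and extend it to a nonnegative continuous function on $\overline\Omega$. For $N>0$, Theorem \ref{logA} applies to the pair $h\log(1+N)$ and $1+Nu$. It gives
\[
c_1\log(1+N)\le\log(1+Nu)+C\qquad\text{in }T_{cr}(Q).
\]
Choosing $N$ with $c_1\log(1+N)=C+\log2$, we get $u\ge1/N$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
\emph{Smoothing.} Cover $\Omega$ by Whitney balls $B=B(X_B,\delta(X_B)/100)$ with bounded overlap, whose concentric halves still cover $\Omega$. Take a subordinate smooth partition of unity with $|\nabla\phi_B|\le C/\delta$. Put $\tilde A=\sum\phi_BA_B$ and $\tilde b=\sum\phi_Bb_B$, where $A_B$ and $b_B$ are the averages over $B$. Then
\[
|A-\tilde A|+\delta|\nabla\tilde A|+\delta|b-\tilde b|+\delta^2|\nabla\tilde b|\le C\,o(X)\qquad\text{in }B(X,\delta(X)/4).
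\]
For bounded $b$ this already gives \eqref{alpha}.

In general, the left side is bounded because $o\in\Car(\sigma)$. Integrating $|\nabla\tilde b|\le C\delta^{-2}$ along vertical lines in a graph chart gives $|\tilde b|\le C/\delta$, where $C$ also depends on $b$ near $X_0$. On such a line, let $s\approx\delta$ be the height above the graph. Integration by parts and Young's inequality give Hardy's inequality
\[
\int_0^rs|\tilde b|^2\,ds\le r^2|\tilde b(r)|^2+\int_0^rs^3|\partial_s\tilde b|^2\,ds.
\]
Integrating over the lines shows that $\delta|\tilde b|\in\Car(\sigma)$. Since $\delta|b|\le C(\delta|\tilde b|+o)(X)$ in $B(X,\delta(X)/4)$, we again have \eqref{alpha}.

\emph{Divergence form.} Let $u$ be as in the hypotheses of \eqref{N}, with $r<r_0$, and let $X\in T_{r/(K+2)}(Q)$. Theorem \ref{logB}, applied to $u/u(X)$, gives $\log(1+1/u(X))\le C$. So $L$ is nondegenerate.

Property $\CD$ is classical for bounded drifts \cite[Theorem 8.30]{GT}. In general, solve the Dirichlet problem with the drifts $b\one_{\{\delta>1/k\}}$. These operators satisfy \eqref{alpha}, and hence \eqref{N}, uniformly in $k$. By iteration of \eqref{N} and interior H\"older estimates, the solutions are equicontinuous on $\overline\Omega$. A subsequence converges to the required solution.

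Now Theorem \ref{logB} and Lemma \ref{criterion}, with $\nu^X=\sigma|_{\Delta_X}/\sigma(\Delta_X)$, give $\omega\in A_\infty(\sigma)$.

\emph{Nondivergence form.} The operator
\[
L_0=\dv\tilde A\nabla=\tilde A\cdot\nabla^2+(\dv\tilde A)\cdot\nabla
\]
has smooth coefficients in $\Omega$, so its weak and strong solutions coincide. It satisfies \eqref{alpha}. By the previous step, it is nondegenerate, it has property $\CD$, and $\omega_0\in A_\infty(\sigma)$. Since $\delta|\nabla\tilde A|$ is bounded, so is $\delta|\dv\tilde A|$, and \eqref{bmo} holds for small $\kappa$. Finally $|A-\tilde A|+\delta|b-\dv\tilde A|\le C\alpha$. So Theorem \ref{main1} applies with $L_1=A\cdot\nabla^2+b\cdot\nabla$.
\end{proof}

\section{Proofs of the logarithmic inequalities}\label{seclog}

\subsection{Proof of Theorem \ref{logA}}
We use Whitney balls $B=B(X_B,\delta(X_B)/100)$ that cover $\Omega$ with bounded overlap, and write $\Delta_B=\Delta_{X_B}$. Let $a_B$ be the supremum of $|A_0-A_1|+\delta|b_0-b_1|$ on $B(X_B,\delta(X_B)/3)$. For every $X\in B$, this ball contains $B(X,\delta(X)/4)$ and is contained in $B(X,\delta(X)/2)$. The Carleson condition therefore gives
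\begin{equation}\label{packing}
\sum_{B\cap T(\Delta)\ne\emptyset}a_B^2\,\mu(\Delta_B)\le C\mu(\Delta).
\end{equation}
Each $\Delta_B$ in this sum lies in $4\Delta$. Adding to the $a_B^2$ positive numbers with sum at most $1$, we may thus assume that all $a_B>0$.

For $X\in\Omega$ and $j\ge0$, let $D_j$ be the ball with center $X$ and radius $(2-2^{-j})\delta(X)/16$. Let $P_j\phi(X)$ be the value at $X$ of the $L_0$-solution in $D_j$ with boundary values $\phi$. This is the mean of $\phi$ with respect to a probability measure on $\partial D_j$.

\begin{lemma}\label{local}
Let $X\in B$, and let $u>0$ solve $L_1u=0$ in $B(X,\delta(X)/4)$. Then for some $j\ge1$,
\[
P_j(\log u)(X)\le\log u(X)+Ca_B^2.
\]
\end{lemma}

\begin{proof}
Normalize so that $\delta(X)=1$ and $u(X)=1$. Write $a=a_B$, and evaluate all $P_j$ at $X$. By Harnack's inequality, $u\approx1$ in $B(X,1/8)$, so the lemma is trivial if $a>\varrho/2$. Otherwise $A_1$ has mean oscillation at most $2\varrho$ on small balls, and (P3) applies to $u$. Put
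\[
e_j=\sup_{D_j}|u-1|\le C,\qquad q_j=P_j\big((u-1)^2\big).
\]
For $j\ge1$, let $v_j$ be the $L_0$-solution in $D_j$ with boundary values $u$. Then $L_0(u-v_j)=(L_0-L_1)u$. We apply (P2) in $D_j$, and (P3) in balls of radius $c2^{-j}$ covering $D_j$. For a large constant $K$, this gives
\begin{equation}\label{stable}
\sup_{D_j}|u-v_j|\le K^ja\,e_{j+1}.
\end{equation}
Next, $|v_j-1|$ is dominated by the $L_0$-solution in $D_j$ with data $|u-1|$, whose value at $X$ is at most $q_j^{1/2}$. Harnack's inequality along chains of $O(j)$ balls gives $|v_j-1|\le K^jq_j^{1/2}$ in $D_{j-1}$, after enlarging $K$. Together with \eqref{stable}, this yields
\begin{equation}\label{reverse}
e_{j-1}\le K^j\big(q_j^{1/2}+Ca\big).
\end{equation}
Since $u\le C$, we have $\log u\le(u-1)-c(u-1)^2$. Also $P_j(u-1)=v_j(X)-u(X)$. Put $\theta=K^{-4}/2$. Using \eqref{stable}, then \eqref{reverse} with $j+2$ in place of $j$, and then Young's inequality, we get
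\begin{align*}
P_j(\log u)&\le K^{2j+2}a\big(q_{j+2}^{1/2}+Ca\big)-cq_j\\
&\le c\big(\theta^2q_{j+2}-q_j\big)+CK^{4j}a^2.
\end{align*}
Multiply by $\theta^j$ and sum over $j\ge1$. The $q_j$ are bounded, so their contributions telescope to a nonpositive number. Hence $\sum_{j\ge1}\theta^jP_j(\log u)\le Ca^2$, and the lemma follows.
\end{proof}

To absorb the errors $a_B^2$, we use the equilibrium potentials of the Whitney balls.

\begin{lemma}\label{potential}
For each $B$ there is $h_B\in C(\overline\Omega)$ with $h_B=1$ on $\overline B$, $h_B=0$ on $\partial\Omega$, and $L_0h_B=0$ in $\Omega\setminus\overline B$. For $X\in\Omega$ and $j\ge0$ it satisfies
\[
0\le h_B(X)\le C\omega_0^X(\Delta_B),\qquad P_jh_B(X)\le h_B(X)-c\one_B(X).
\]
\end{lemma}

\begin{proof}
Solve the same problem in smooth domains that exhaust $\Omega$, and let $h_B$ be the increasing limit. By the maximum principle, $h_B\le v/\min_{\overline B}v$ for every positive $L_0$-solution $v$ in $\Omega$. Taking $v$ with data $|\cdot-Q|$ shows that $h_B\to0$ at each $Q\in\partial\Omega$. Taking $v(X)=\omega_0^X(\Delta_B)$ gives the upper bound, since $v\ge c$ on $\overline B$ by Lemma \ref{pole} and Harnack's inequality.

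The solution in $D_j$ with data $h_B$ is at most $1$. Hence it is at most $h_B$ on $D_j\cap\overline B$, and then on all of $D_j$ by the maximum principle. So $P_jh_B\le h_B$.

Finally, \eqref{N} gives $1-h_B\ge\gamma$ in $T_{\gamma\delta(X_B)/2}(\hat X_B)$. Apply Harnack's inequality along the segment from $\hat X_B$ to the sphere $\partial(2B)$, and then around this sphere. We get $h_B\le1-c$ on $\partial(2B)$, and hence outside $2B$. If $X\in B$, then $\partial D_j$ lies outside $2B$, so $P_jh_B(X)\le1-c=h_B(X)-c$.
\end{proof}

\begin{lemma}\label{bounded}
For every finite family $\mathcal F$ of Whitney balls, $W=\sum_{B\in\mathcal F}a_B^2h_B\le C$, with $C$ independent of $\mathcal F$.
\end{lemma}

\begin{proof}
For a surface ball $\Delta$, let $S_\Delta=\sum a_B^2\one_{\Delta_B}$, summed over the balls $B\in\mathcal F$ that meet $T(\Delta)$. If $B'$ is no larger than $B$ and $\Delta_{B'}$ meets $\Delta_B$, then $B'$ meets $T(4\Delta_B)$. For $p\ge2$, expand $S_\Delta^p$ and single out a largest ball in each product. This gives $S_\Delta^p\le p\sum a_B^2S_{4\Delta_B}^{p-1}$, summed over the same balls. By \eqref{packing} and induction on $p$,
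\begin{equation}\label{JN}
\int S_\Delta^p\,d\mu\le C_p\,\mu(\Delta)\qquad\text{for all $\Delta$ and }p=1,2,\dots.
\end{equation}

Let $m=\max W=W(X)>0$, and put $\Delta=(2/\gamma)\Delta_X$. Write $W=W'+W''$, where $W'$ collects the balls that meet $T(\Delta)$. By Lemma \ref{potential}, Corollary \ref{rh} and \eqref{JN},
\[
W'(X)\le C\int S_\Delta\,d\omega_0^X\le C.
\]
The function $W''$ is an $L_0$-solution in $T(\Delta)$ that vanishes on $\Delta$ and is at most $m$. Applying \eqref{N} to $1-W''/m$ gives $W''(X)\le(1-\gamma)m$. Thus $m\le C+(1-\gamma)m$, and $m\le C/\gamma$.
\end{proof}

We can now prove Theorem \ref{logA}. Fix $\varepsilon>0$. The set $\{h-\log u\ge\varepsilon\}$ is a compact subset of $\Omega$. Cover it by a finite family $\mathcal F$ of Whitney balls, and put
\[
\Phi=h-\log u-C_1W.
\]
Suppose that $\Phi$ attains its maximum at a point $X$ with $\Phi(X)\ge\varepsilon$. Then $h(X)-\log u(X)\ge\varepsilon$, so $X\in B$ for some $B\in\mathcal F$, and Lemma \ref{local} applies at $X$. For the index $j$ that it provides, Lemma \ref{potential} and the identity $P_jh(X)=h(X)$ give
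\[
P_j\Phi(X)\ge\Phi(X)+(cC_1-C)a_B^2.
\]
If $C_1$ is a large enough constant, this contradicts the maximality of $\Phi(X)$. Hence $h-\log u\le\varepsilon+C_1W$, and Lemma \ref{bounded} completes the proof.\qed

\subsection{Proof of Theorem \ref{logB}}\label{secdiv}
Translate and scale so that $\hat X=0$ and $\delta(X)=1$. If $r_0$ is small, then after a rotation $\Omega$ agrees in $B(0,2K)$ with the region above the graph of a Lipschitz function $\varphi$ on $\R^n$. We flatten it with the Dahlberg--Kenig--Stein map
\[
\Psi(x,t)=\big(x,\,C_0t+\eta_t*\varphi(x)\big),
\]
where $\eta_t$ is a standard mollifier. For large $C_0$, this is a bi-Lipschitz map of $\R^{n+1}_+$ onto the region above the graph. The nonzero entries of $t\nabla^2\Psi$ are convolutions of $\nabla\varphi\in L^\infty$ with bumps of mean zero at scale $t$. So they are bounded, and $t|\nabla^2\Psi|^2\,dx\,dt$ is a Carleson measure by Plancherel's theorem; see \cite{KP}.

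Let $R=\{|x|<2,\ 0<t<2\}$, and take $K$ large compared with $\diam\Psi(R)$. With $J=\det\nabla\Psi$, the function $u\circ\Psi$ solves in $R$ the equation with coefficients
\[
J(\nabla\Psi)^{-1}(A\circ\Psi)(\nabla\Psi)^{-T}\qquad\text{and}\qquad J(\nabla\Psi)^{-1}(b\circ\Psi).
\]
Transform $\tilde A$ in the same way as $A$, and keep the old names for the new coefficients. Then $\alpha=|A-\tilde A|+t|\nabla\tilde A|+t|b|$ satisfies $\int_R\alpha^2/t\le C$.

Put $f=\log(1+u\circ\Psi)\ge0$. By Harnack's inequality, $f\le C$ in $R\cap\{t\ge1\}$. It suffices to show that $\int_{|x|<1}f(x,0)\,dx\le C$.

Let $\zeta=\phi(x)\chi(t)$ be a smooth cutoff with compact support in $R$, where $0\le\phi\le1$ and $\phi=1$ for $|x|\le1$. The function $\chi$ increases from $0$ to $1$ on $[\varepsilon,2\varepsilon]$, equals $1$ on $[2\varepsilon,1]$, and decreases to $0$ on $[1,3/2]$. We can arrange that $\int t|\nabla\zeta|^2\le C$ uniformly in $\varepsilon$. Let $e=e_{n+1}$ and
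\[
\psi=\frac{t\zeta^2}{\tilde Ae\cdot e},\qquad V=\frac{\tilde Ae}{\tilde Ae\cdot e},\qquad
\mathcal E=\int|\nabla f|\,\zeta\,\big(t|\nabla\zeta|+\alpha\zeta\big).
\]
Testing the equation with $\psi/(1+u\circ\Psi)$ gives
\[
\int\psi\,A\nabla f\cdot\nabla f=\int A\nabla f\cdot\nabla\psi-\int\psi\,b\cdot\nabla f\le\int\zeta^2\,V\cdot\nabla f+C\mathcal E.
\]
The last component of $V$ is $1$. For $i\le n$ and $F=\zeta^2V_i$, integration by parts gives
\[
\int F\,\partial_if=\int t\,\big(\partial_iF\,\partial_tf-\partial_tF\,\partial_if\big)\le C\mathcal E;
\]
the identity holds for $f\in W^{1,2}_{\rm loc}$ by approximation. Combining the last two displays and using Young's inequality, we obtain
\[
\int f\,\partial_t(\zeta^2)=-\int\zeta^2\partial_tf\le C\mathcal E-c\int t\zeta^2|\nabla f|^2
\le C\int_R\Big(t|\nabla\zeta|^2+\frac{\alpha^2}{t}\Big)\le C.
\]
On the left, the region $t\ge1$ contributes at least $-C$. The region $t\le2\varepsilon$ contributes a quantity that tends to $\int\phi(x)^2f(x,0)\,dx$ as $\varepsilon\to0$. This proves the theorem.\qed

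\end{document}
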